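\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}
\def\cO{{\mathcal O}}\def\cK{{\mathcal K}}\def\cC{{\mathcal C}}
\def\lra{\longrightarrow}\def\dg{\rightsquigarrow}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[On the ranks of Ulrich bundles on cubic fivefolds]{On the ranks of Ulrich bundles on smooth cubic fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The smallest rank of an Ulrich bundle on a very general complex cubic hypersurface of dimension $n$ is $1$ for $n\le 2$, and $2$ for $n=3$. Faenzi and Kim \cite{FK} showed that it is $6$ for $n=4$. For $n=5$ it was known to be either $6$ or $9$.

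We prove that it is $6$, and that the same holds for every smooth cubic fivefold. More precisely, a smooth cubic fivefold carries an Ulrich bundle of rank $r$ if and only if $r$ is a multiple of three and $r\geq 6$. To obtain rank six, we write the equation of the fivefold as a $6\times 6$ Pfaffian minus a $3\times 3$ determinant, both depending on one auxiliary variable, and we form the Kronecker sum of the two matrices. To obtain rank nine, we show that every smooth cubic fivefold is a linear section of the Cartan cubic. No computer calculation is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The question studied here goes back to the representation of homogeneous polynomials as determinants. Let $X\subset\PP^{n+1}$ be a smooth complex hypersurface, with equation $f$ of degree $d$. In general $f$ is not the determinant of a matrix of linear forms. One asks instead for a factorization
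\begin{equation}\label{MF}
AA'=f\cdot I,
\end{equation}
where $A$ and $A'$ are square matrices of forms of degrees $1$ and $d-1$. The size of $A$ is then a multiple $dr$ of $d$, and the sequence
\begin{equation}\label{res}
0\lra \cO_{\PP^{n+1}}(-1)^{dr}\stackrel{A}{\lra}\cO_{\PP^{n+1}}^{dr}\lra E\lra 0
\end{equation}
defines a vector bundle $E$ of rank $r$ on $X$. Such bundles are called {\it Ulrich bundles}. Conversely, any bundle on $X$ with a resolution (\ref{res}) gives a factorization (\ref{MF}); see \cite{Eis, ESW, Bea18}. Ulrich bundles exist on all hypersurfaces \cite{HUB}, but the general construction gives very large ranks. The smallest rank is the {\it Ulrich complexity} of $X$ \cite{BES}. It is known for quadrics, where it is the rank of a spinor bundle, and in few other cases. For lower bounds in terms of the dimension we refer to \cite{LR, LRT}.

For cubics, the known results come from three special forms. Smooth cubic curves and surfaces are linear sections of the $3\times 3$ determinant, which gives $r=1$. Smooth cubic threefolds are linear sections of the $6\times 6$ Pfaffian, which gives $r=2$ \cite{Bea00}. Iliev and Manivel \cite{IM} proved that a general cubic of dimension at most seven is a linear section of the Cartan cubic, and Manivel \cite{Man} deduced that it carries an Ulrich bundle of rank $9$.

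Kim and Schreyer \cite{KS} made this last factorization explicit. They also observed that on a very general cubic fourfold the rank must be a multiple of three, different from three. For a very general cubic of dimension $4\le n\le 7$, the Ulrich complexity is therefore $6$ or $9$, and they expected it to be $9$. Faenzi and Kim \cite{FK} then found rank six bundles on all smooth cubic fourfolds, by a deformation argument. As far as we know, the alternative has remained open for $n\ge 5$.

In this paper we settle the case $n=5$. We do so for all smooth cubics and for all ranks.

\section{Problem and strategy}

\subsection{The problem}
Let $V$ be a complex vector space of dimension seven. Let $f\in S^3V^*$ define a smooth fivefold $X\subset\PP V$. We want to know for which $r$ there is a factorization (\ref{MF}) of size $3r$. The answer does not depend on $X$.

\begin{theorem}\label{main}
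A smooth cubic fivefold carries an Ulrich bundle of rank $r>0$ if and only if $r\in\{6,9,12,15,\ldots\}$. In particular its Ulrich complexity is $6$.
\end{theorem}

Direct sums of Ulrich bundles are Ulrich, so only the ranks $6$ and $9$ have to be constructed. In both cases we show that the factorization exists for all cubics close to certain singular models, and that every smooth cubic degenerates to one of these models.

\subsection{Ranks}
The necessary condition comes from the Chern class computation of \cite[Proposition 2.5]{KS}. In dimension five it requires no genericity assumption.

\begin{proposition}\label{ranks}
If $E$ is an Ulrich bundle of rank $r$ on $X$, then $3$ divides $r$, and $r\ne 3$.
\end{proposition}

\begin{proof}
Let $h$ be the hyperplane class. By the Lefschetz theorem, the even rational cohomology of $X$ is $\QQ[h]/(h^6)$, and $H^4(X,\ZZ)=\ZZ h^2$. The Grothendieck--Riemann--Roch formula applied to (\ref{res}) gives $(1-e^{-3h})\ch(E)=3r(1-e^{-h})$ on $\PP^6$. Hence, on $X$,
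$$\ch(E(-1))=\frac{3r}{e^h+1+e^{-h}}=r\Big(1-\frac{h^2}{3}+\frac{h^4}{12}\Big).$$
The Chern classes of $E(-1)$ are thus $c_1=c_3=0$, $c_2=\frac{r}{3}h^2$ and $c_4=\frac{r(r-9)}{18}h^4$. The integrality of $c_2$ shows that $3$ divides $r$. For $r=3$ we would get $c_4\neq 0$, which is absurd.
\end{proof}

\subsection{Kronecker sums}
We introduce an auxiliary variable $\lambda$.

\begin{definition}
A cubic form $f\in S^3V^*$ is of {\it Kronecker type} if there exist a skew-symmetric $6\times 6$ matrix $\Phi$ and a $3\times 3$ matrix $M$, with entries in $V^*\oplus\CC\lambda$, such that
\begin{enumerate}
\item $\Pf\Phi-\det M=f$,
\item the coefficient of $\lambda^3$ in $\Pf\Phi$ is not zero.
\end{enumerate}
\end{definition}

\begin{proposition}\label{kron}
A cubic form of Kronecker type has a factorization (\ref{MF}) of size $18$.
\end{proposition}

\begin{proof}
Consider $\chi_1=\Pf\Phi$ and $\chi_2=\det M$ as polynomials in $\lambda$, with coefficients in $Sym(V^*)$. They have the same non zero coefficient of $\lambda^3$. So we can write
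$$\Phi=B_1(\lambda I-A_1),\qquad M=B_2(\lambda I-A_2),$$
where $B_1,B_2$ are constant invertible matrices and $A_1,A_2$ have entries in $V^*$.

By the Cayley--Hamilton theorem, $\chi_2(A_2)=0$, and therefore $\chi_1(A_2)=f\cdot I$. We also have $\chi_1(A_1)=0$. Indeed, the Pfaffian adjugate $\Phi^\#$ satisfies $\Phi^\#\Phi=\Pf(\Phi) I$, so that $\chi_1(\lambda)I$ is divisible on the right by $\lambda I-A_1$.

The matrices $a_1=A_1\otimes I_3$ and $a_2=I_6\otimes A_2$ commute. Hence
$$f\cdot I=\chi_1(a_2)-\chi_1(a_1)=(a_2-a_1)A'$$
for some matrix $A'$ of quadratic forms.
\end{proof}

\noindent {\it Remark}. The intersection of the two cubics $\chi_1=0$ and $\chi_2=0$ in $\PP^7$ is a triple cover of $X$. The proposition is a matrix version of two standard operations \cite{HUB, ESW}: taking the tensor product of Ulrich sheaves on two hypersurfaces, and pushing forward by a finite linear projection.

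\subsection{Degenerations}\label{degen}
We write $f\dg f_0$ when $f_0$ belongs to the closure of the $GL(V)$-orbit of $f$. This relation is transitive. It holds, for example, when $f_0$ is the sum of the terms of lowest weight of $f$, for some choice of integral weights on the variables.

Let $\cK\subset S^3V^*$ be the set of cubic forms of Kronecker type, and let $\cK^\circ$ be its interior for the classical topology. Both sets are $GL(V)$-invariant. Therefore
\begin{equation}\label{open}
f\dg f_0\quad\mathrm{and}\quad f_0\in\cK^\circ\qquad\Longrightarrow\qquad f\in\cK^\circ.
\end{equation}

To find interior points we use the usual tangent space criterion, as in \cite{Bea00, IM}. Let $F$ be a cubic form on a vector space $J$. Consider the map $\iota\mapsto F\circ\iota$, from $\Hom(U,J)$ to $S^3U^*$. The image of its differential at $\iota$ is the degree three part of the ideal generated by the pull-backs of the partial derivatives of $F$. If this ideal contains all cubics, the map is a submersion at $\iota$, hence open near $\iota$.

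\section{Two models}

\subsection{A family of Pfaffians}
Both models use the matrix
$$\Phi(c,c',s)=\begin{pmatrix}
0&0&0&u&y&c\\
0&0&u&y&c&s+z\\
0&-u&0&c'&s-z&v\\
-u&-y&-c'&0&v&0\\
-y&-c&z-s&-v&0&0\\
-c&-s-z&-v&0&0&0
\end{pmatrix}.$$
Expanding along the first row, we get
\begin{equation}\label{pf}
\Pf\Phi(c,c',s)=vy^2+u(s^2-z^2)-ys(c+c')+yz(c-c')+c^2c'.
\end{equation}
For $s=0$, its fifteen principal $4\times 4$ Pfaffians are the following:
$$\begin{array}{lll}
\Pf_{1234}=u^2, & \Pf_{1235}=uy, & \Pf_{1236}=cu,\\
\Pf_{3456}=v^2, & \Pf_{2456}=vz, & \Pf_{1456}=cv,\\
\Pf_{1245}=y^2-cu, & \Pf_{1246}=cy-uz, & \Pf_{1345}=c'y+uz,\\
\Pf_{2356}=-z^2-cv,\quad & \Pf_{1356}=-cz-vy,\quad & \Pf_{2346}=c'z-vy,\\
\Pf_{1256}=c^2-yz, & \Pf_{1346}=cc'-uv, & \Pf_{2345}=cc'+uv+yz.
\end{array}$$
Now let $c=ax$ and $c'=a'x$, where $x$ is a fifth variable and the scalars $a,a'$ satisfy $a(a+a')\neq 0$. The first four rows of the table span the same space as the twelve quadratic monomials in $x,y,z,u,v$ other than $x^2$, $yz$ and $uv$. The sum of the three quadrics in the last row is $a(a+2a')x^2$. We record two special cases.

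\begin{lemma}\label{quadrics}
\begin{enumerate}
\item The $4\times 4$ Pfaffians of $\Phi(x,x,0)$ span all the quadrics in $x,y,z,u,v$.
\item Those of $\Phi(2x,-x,0)$ span the hyperplane $Q$ generated by the twelve monomials above, together with $4x^2-yz$ and $2x^2+uv$.
\end{enumerate}
\end{lemma}

\subsection{The Schur quadric}
Let $g(w_1,w_2,w_3)$ define a smooth plane cubic. The cubic surface $\lambda^3=g$ is smooth, so
$$\lambda^3-g=\det M$$
for some $3\times 3$ matrix $M$ of linear forms in $w_1,w_2,w_3,\lambda$ \cite[Corollary 6.4]{Bea00}. Let $R$ be the quotient of $\CC[w_1,w_2,w_3,\lambda]$ by the $2\times 2$ minors of $M$. Since the surface is smooth, these minors have no common zero in $\PP^3$, so they generate an ideal of codimension four. The Gulliksen--Neg\aa rd complex \cite{GN} is then a resolution of $R$. It shows that $R$ is Gorenstein, with Hilbert function $(1,4,1)$.

In other words, the nine minors are apolar to a unique quadric, and this quadric is non degenerate. It is the classical {\it Schur quadric} \cite[9.1.3]{Dol}; see also \cite[Section 3.2]{FM} for this description by minors. We shall use that
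\begin{equation}\label{schur}
\lambda R_1=R_2\qquad\mathrm{and}\qquad R_3=0.
\end{equation}

\begin{proposition}\label{model0}
For any smooth ternary cubic $g$, the form
$$f_0=vy^2-uz^2+g(w_1,w_2,w_3)$$
belongs to $\cK^\circ$.
\end{proposition}

\begin{proof}
Let $\Phi=\Phi(\lambda,\lambda,0)$. By (\ref{pf}) we have $\Pf\Phi=vy^2-uz^2+\lambda^3$, so $\Pf\Phi-\det M=f_0$. Let $\mathfrak a$ be the ideal generated by the $4\times 4$ Pfaffians of $\Phi$ and the $2\times 2$ minors of $M$. We claim that it contains every cubic monomial in the eight variables.

By Lemma \ref{quadrics}, $\mathfrak a$ contains $(u,v,y,z,\lambda)^2$. By (\ref{schur}), it contains all the cubics in $w_1,w_2,w_3,\lambda$. The remaining monomials are the $e\,w_iw_j$, with $e\in\{u,v,y,z\}$. By (\ref{schur}) again, $w_iw_j\equiv\lambda\ell$ modulo $\mathfrak a$, for some linear form $\ell$. Since $e\lambda\in\mathfrak a$, the claim follows.

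Thus $(\Phi,M)\mapsto\Pf\Phi-\det M$ is a submersion at our pair, with values in the space of cubics in eight variables. Every $f\in S^3V^*$ close to $f_0$ is the image of a nearby pair, and for such a pair the coefficient of $\lambda^3$ in $\Pf\Phi$ is still non zero.
\end{proof}

\subsection{A limit of determinants}
For a vector $\tau=(\tau_1,\tau_2,\tau_3)^t$, we denote by $[\tau]$ the skew-symmetric matrix such that $\alpha^t[\tau]\beta=\tau\cdot(\alpha\times\beta)$. If $N$ is a symmetric $3\times 3$ matrix, then
\begin{equation}\label{limit}
\det([\tau]+\epsilon N)=\epsilon\,\tau^tN\tau+\epsilon^3\det N.
\end{equation}
So $\tau^tN\tau$ is a limit of determinants; this is the degeneration used in \cite{LMR}. In the second model, such a limit replaces $\det M$.

\begin{proposition}\label{model1}
The form
$$f_1=vy^2-uz^2-sxy+t(4x^2-yz)$$
belongs to $\cK^\circ$.
\end{proposition}

\begin{proof}
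The substitution $t\mapsto t+x$, $s\mapsto s+2z$ transforms $f_1'=f_1+3xyz-4x^3$ into $f_1$. So we may work with $f_1'$. Let
$$\Phi=\Phi(2x+\lambda,\,-x+\lambda+t,\,s),\qquad
\tau=\begin{pmatrix}\lambda\\ s\\ t\end{pmatrix},\qquad
N=\begin{pmatrix}3x+\lambda+t&-y&2x\\ -y&u&-y/2\\ 2x&-y/2&0\end{pmatrix}.$$
Formula (\ref{pf}) gives
$$\Pf\Phi=f_1'+us^2-2y\lambda s-yst+4x\lambda t+(3x+\lambda+t)\lambda^2=f_1'+\tau^tN\tau.$$
The coefficient of $\lambda^3$ is $1$. We now let the entries of $\Phi$, $\tau$ and $N$ vary among linear forms in the eight variables, and we consider
$$G_\epsilon(\Phi,\tau,N)=\Pf\Phi-\tau^tN\tau-\epsilon^2\det N.$$

We claim that $G_0$ is a submersion at the point above. The relevant ideal $\mathfrak a$ is generated by the $4\times 4$ Pfaffians of $\Phi$, the products $\tau_i\tau_j$, and the three entries of $N\tau$. Modulo $\lambda,s,t$, the Pfaffians span the hyperplane $Q$ of Lemma \ref{quadrics}. Hence $\mathfrak a$ contains
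$$\mathfrak b=(\lambda,s,t)^2+(\lambda,s,t)\cdot Q.$$
Modulo $(\lambda,s,t)^2$, the first and third entries of $N\tau$ are
$$\nu_1=3x\lambda-ys+2xt,\qquad \nu_3=2x\lambda-\tfrac12 ys.$$
Since $xy$, $xz$ and $4x^2-yz$ belong to $Q$, we have, modulo $\mathfrak b$,
$$x\nu_3\equiv 2x^2\lambda,\qquad z\nu_3\equiv-2x^2s,\qquad x\nu_1\equiv 3x^2\lambda+2x^2t.$$
As $Q$ and $x^2$ span all the quadrics in $x,y,z,u,v$, we conclude that $\mathfrak a$ contains all the cubics in the ideal $(\lambda,s,t)$.

It remains to see that $Q$ generates all the cubics in $x,y,z,u,v$. Every cubic monomial except $x^3$ is divisible by one of the twelve monomials in $Q$. Moreover $4x^3=x(4x^2-yz)+z\cdot xy$. This proves the claim.

The map $(\Phi,\tau,N,\epsilon)\mapsto(G_\epsilon(\Phi,\tau,N),\epsilon)$ is therefore a submersion at our point, with $\epsilon=0$. So every $f\in S^3V^*$ close to $f_1'$ is equal to $G_\epsilon(\Phi,\tau,N)$ for some $\epsilon\neq 0$ and some nearby triple. By (\ref{limit}), $f=\Pf\Phi-\det M$ with $M=\epsilon^{-1/3}([\tau]+\epsilon N)$.
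\end{proof}

\subsection{Webs of conics}
We use the same letter for a cubic form and for its symmetric trilinear form. Let $f\in S^3V^*$ be a cubic, possibly singular, which vanishes on a three-dimensional subspace $P\subset V$. Denote by $W\subset S^2P^*$ the image of the map
\begin{equation}\label{web}
V/P\lra S^2P^*,\qquad v\mapsto f(v,\cdot,\cdot)|_P.
\end{equation}
The base points of $W$ are the singular points of the cubic that lie in $\PP P$. They correspond to the squares in the apolar space $W^\perp\subset S^2P$.

When $\dim W=4$ we call $W$ a {\it web}, and $W^\perp$ is a pencil. Give weight $0$ to coordinates on $P$, and weight $1$ to the four equations $u_i$ of $P$. This yields
\begin{equation}\label{fW}
f\dg f_W=u_1q_1+u_2q_2+u_3q_3+u_4q_4,
\end{equation}
where $q_1,\ldots,q_4$ is a basis of $W$.

\begin{proposition}\label{goodweb}
Suppose that $W$ is a web without base points, and that $W^\perp$ contains a non degenerate element. Then $f\dg f_1$. In particular $f$ is of Kronecker type.
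\end{proposition}

\begin{proof}
Let $\xi,\eta$ be a basis of $W^\perp$, with $\xi$ non degenerate. We view $\xi$ and $\eta$ as conics in the dual plane. Then $\eta$ cuts a divisor of degree four on the smooth conic $\xi$. If this divisor were twice the divisor cut by a line $\ell$, the pencil would contain $\ell^2$. This is excluded, so the divisor has a point of multiplicity one.

Choose a basis $e_x,e_y,e_z$ of $P$ such that $\xi=e_x^2+8e_ye_z$, and such that this point is given by $e_x=e_y=0$. Then $\eta$ has no term in $e_z^2$. By transversality, its coefficient of $e_xe_z$ is not zero. The one-parameter group $(e_x,e_y,e_z)\mapsto(e_x,\epsilon e_y,\epsilon^{-1}e_z)$ fixes $\xi$. As $\epsilon\to 0$, it moves the pencil to $\langle e_x^2+8e_ye_z,\ e_xe_z\rangle$. In the dual coordinates $x,y,z$, the apolar web of this pencil is
$$\langle y^2,\ z^2,\ xy,\ 4x^2-yz\rangle.$$
Hence $f_W\dg f_1$. The last assertion follows from (\ref{open}) and Proposition \ref{model1}.
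\end{proof}

This criterion does not cover all smooth cubics. The obstruction comes from Eckardt points, and the first model will take care of them.

\section{Planes in a smooth cubic fivefold}

We shall use that a smooth cubic of dimension $n$ contains no linear space of dimension greater than $n/2$, and that its Gauss map is finite.

\subsection{Eckardt points}
Let $f$ be a smooth cubic form on a vector space $U$. For a point $p$ of the hypersurface, put
$$\Lambda_p=\{v\in U\ :\ f(p,v,\cdot)\in\CC f(p,p,\cdot)\}.$$
We say that $p$ is an {\it Eckardt point} if $\Lambda_p$ has codimension at most one in $U$.

\begin{lemma}\label{eck}
\begin{enumerate}
\item Let $p(\sigma)$ be a holomorphic arc in the affine cone over the hypersurface, with $p(\sigma)\neq 0$ and $\dot p(\sigma)\in\Lambda_{p(\sigma)}$ for all $\sigma$. Then its image in $\PP U$ is a point.
\item If there is an Eckardt point, then $f\dg x^2u+g$, where $g$ is a smooth cubic form in the $\dim U-2$ remaining variables.
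\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the derivative of the linear form $f(p,p,\cdot)$ is proportional to this form. So the Gauss map is constant along the arc, and we conclude by finiteness.

For (2), choose coordinates $x,u,w_1,w_2,\ldots$ in which the point is $(1,0,\ldots,0)$ and its tangent hyperplane is $u=0$. After translating $x$ by a linear form, we can write
$$f=x^2u+x\,q(w)+C(u,w).$$
The codimension of $\Lambda_p$ is $1+\mathrm{rank}(q)$, so $q=0$. Let $g(w)=C(0,w)$. If $w_0\ne 0$ were a singular point of $g$, then $(x_0,0,w_0)$ would be a singular point of $f$, where $x_0^2=-\partial_uC(0,w_0)$. Thus $g$ is smooth. The degeneration is given by the weights $-1,2,0$ on $x,u,w$.
\end{proof}

\subsection{Lines on a cubic threefold}
We need a property of the lines of the second type, in the sense of Clemens and Griffiths \cite{CG}.

\begin{lemma}\label{three}
Let $g$ be a smooth cubic form in five variables. Then either $g$ has an Eckardt point, or
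$$g\dg u_1z_1^2+u_2z_2^2+w^2(z_1+z_2).$$
\end{lemma}

\begin{proof}
The lines $\PP L$ of the threefold form a projective surface. On this surface, the maps $\CC^5/L\to S^2L^*$ defined as in (\ref{web}) give a morphism of rank three bundles. Its determinant is a section of the square of the Pl\"ucker line bundle. Hence it vanishes at least along a curve.

Consider a line in this degeneracy locus. The image of $\CC^5/L\to S^2L^*$ has no base point, so it is a pencil $\langle z_1^2,z_2^2\rangle$. Let $n$ span the kernel, and let $w$ be the corresponding coordinate. With the weights $0,1,2$ on $z,w,u$, we obtain
$$g\dg u_1z_1^2+u_2z_2^2+w^2\ell,\qquad \ell=3g(n,n,\cdot)|_L=a_1z_1+a_2z_2.$$
If $a_1a_2\neq 0$ for some line, we are done after rescaling the variables.

Otherwise, choose an immersed holomorphic arc $L(\sigma)$ of such lines, with kernel vectors $n(\sigma)$. Its tangent vector $\theta\in\Hom(L,\CC^5/L)$ satisfies $g(\theta(x),x,x)=0$ for all $x\in L$. Since $z_1^2$ and $z_2^2$ have no linear syzygy, $\theta(x)=\mu(x)n$ for some linear form $\mu\neq 0$ on $L$. Differentiating the identity $g(n,x,x)=0$, for $x\in L(\sigma)$, we get
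\begin{equation}\label{diff}
g(\dot n,x,x)+2\mu(x)\,g(n,n,x)=0.
\end{equation}

Suppose first that $\ell$ vanishes identically along the arc. Then (\ref{diff}) shows that $\dot n\in L+\CC n$, so that $g(n,\dot n,x)=0$ for $x\in L$. Differentiating $g(n,n,x)=0$ now gives $\mu(x)g(n,n,n)=0$. So $g$ vanishes on $L+\CC n$, and the threefold contains a plane. This is impossible.

After shrinking the arc, we may therefore suppose that $\ell\neq 0$. Let $p\in L$ be the zero of $\ell$. Since $a_1a_2=0$, the form $\ell$ is proportional to one of the coordinates, say $z_1$. By (\ref{diff}), $\mu\ell$ belongs to $\langle z_1^2,z_2^2\rangle$, so $\mu$ is also proportional to $z_1$. Thus $\mu(p)=0$, which means that $\dot p\in L$. On the other hand, no quadric in the pencil has a term in $z_1z_2$, and therefore $L\subset\Lambda_p$.

By Lemma \ref{eck}, the point $p$ is fixed. Then $\Lambda_p$ contains all the $L(\sigma)$. If it had dimension at most three, these lines would be Zariski dense in a plane of the threefold. So $\dim\Lambda_p\geq 4$, and $p$ is an Eckardt point.
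\end{proof}

\begin{proposition}\label{eckfive}
If a smooth cubic fivefold has an Eckardt point, then its equation $f$ is of Kronecker type.
\end{proposition}

\begin{proof}
By Lemma \ref{eck}, $f\dg x^2u+g$, where $g$ defines a smooth cubic threefold. If $g$ has an Eckardt point, the same lemma gives $f\dg x^2u+x'^2u'+g'$, where $g'$ is a smooth ternary cubic. We conclude by (\ref{open}) and Proposition \ref{model0}.

Otherwise, Lemma \ref{three} gives
$$f\dg x^2u+u_1z_1^2+u_2z_2^2+w^2(z_1+z_2).$$
The latter cubic contains the plane $u_1=u_2=x-w=u+z_1+z_2=0$. The associated web is $\langle z_1^2,\ z_2^2,\ w^2,\ w(z_1+z_2)\rangle$. It has no base point. In the coordinates $z_1,z_2,w$, it is apolar to the non degenerate tensor
$$\begin{pmatrix}0&1&1\\ 1&0&-1\\ 1&-1&0\end{pmatrix}.$$
By Proposition \ref{goodweb}, $f\dg f_1$, and we conclude by (\ref{open}) and Proposition \ref{model1}.
\end{proof}

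\subsection{Three types of planes}\label{types}
Let $X$ be any smooth cubic fivefold. Its Fano scheme of planes is non empty \cite[Th\'eor\`eme 2.1]{DM}. It is the zero locus of a section of a rank ten bundle on $G(3,V)$, so its components have dimension at least two. Its tangent space at $P$ is
$$\{\theta\in\Hom(P,V/P)\ :\ f(\theta(x),x,x)=0\ \ \mathrm{for\ all}\ x\in P\}.$$
The system $W$ attached to a plane of $X$ has no base point, so it has dimension three or four. This leads to the three types below. We fix a smooth irreducible locally closed family $T$ of planes, of dimension at least two, along which the type is constant.

\medskip\noindent {\it Type 1}. Here $\dim W=4$, and $W^\perp$ contains a non degenerate element. Then $f$ is of Kronecker type by Proposition \ref{goodweb}.

\medskip\noindent {\it Type 2}. Here $\dim W=4$, and $W^\perp$ is a pencil of singular conics. Such a pencil has either a common singular point or a common line. In the first case it would contain a square. Hence $W^\perp=\langle pe_1,pe_2\rangle$, where $p,e_1,e_2$ is a basis of $P$, again because there is no square. In the dual coordinates,
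$$W=\langle x_0^2,\ x_1^2,\ x_1x_2,\ x_2^2\rangle.$$
In particular $f(p,e_i,\cdot)=0$ for $i=1,2$, so that $P\subset\Lambda_p$.

Let $n_0,\ldots,n_3$ be the basis of $V/P$ that (\ref{web}) sends to these four conics. Their linear syzygies show that the tangent space to the Fano scheme is spanned by
$$\theta_1=x_2n_1-x_1n_2,\qquad\theta_2=x_2n_2-x_1n_3.$$
For dimension reasons, this is also the tangent space to $T$. Both $\theta_1$ and $\theta_2$ kill $p$. So when $P$ moves in $T$, we have $\dot p\in P\subset\Lambda_p$. By Lemma \ref{eck}, the point $p$ does not depend on $P$.

It follows that $\Lambda_p$ contains all the planes of $T$. Then $\Lambda_p/P$ contains the images of $\theta_1$ and $\theta_2$, which span $\langle n_1,n_2,n_3\rangle$. So $\dim\Lambda_p\geq 6$, and $p$ is an Eckardt point. By Proposition \ref{eckfive}, $f$ is of Kronecker type.

\medskip\noindent {\it Type 3}. Here $\dim W=3$, and the kernel of (\ref{web}) is $P'/P$ for some four-dimensional space $P'$. Three conics without a common zero have no linear syzygy. Hence every tangent vector $\theta$ takes its values in $P'/P$.

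Let $\Sigma\subset X$ be the closure of the union of the planes of $T$. By generic smoothness, its tangent space at a general point of a general plane $\PP P$ is contained in $\PP P'$. Since $\Sigma$ is not a plane, it is a threefold. As $\dim T\geq 2$, infinitely many planes of $T$ pass through a general point of $\Sigma$. They all lie in the tangent space to $\Sigma$ at this point, which is a $\PP^3$, so they are Zariski dense in it. Then $X$ contains a $\PP^3$, a contradiction. So $T$ cannot be of type 3.

\medskip
Together with Proposition \ref{kron}, these three cases prove the following statement.

\begin{theorem}\label{six}
Every smooth cubic form in seven variables is of Kronecker type. In particular, every smooth cubic fivefold carries an Ulrich bundle of rank six.
\end{theorem}

\section{Sections of the Cartan cubic}

\subsection{A third model}
The Cartan cubic is the $E_6$-invariant cubic form in $27$ variables. In terms of a skew-symmetric $6\times 6$ matrix $\Phi$ and two vectors $b,b'\in\CC^6$, it reads
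$$\cC=\Pf\Phi+b^t\,\Phi\, b'.$$
It has a factorization (\ref{MF}) of size $27$, in which $A$ is its Hessian matrix \cite{Man, KS}. By substitution, every form $\cC\circ\iota$, with $\iota$ linear, has a factorization of the same size.

Let us write
$$\Phi=\begin{pmatrix}[\alpha]&K\\ -K^t&[\alpha']\end{pmatrix},\qquad b=\begin{pmatrix}\beta\\ \gamma\end{pmatrix},\qquad b'=\begin{pmatrix}\beta'\\ \gamma'\end{pmatrix},$$
where $K$ is a $3\times 3$ matrix and the Greek letters denote vectors in $\CC^3$. Then
$$\cC=\alpha^tK\alpha'-\det K+\alpha\cdot(\beta\times\beta')+\alpha'\cdot(\gamma\times\gamma')+\beta^tK\gamma'-\beta'^tK\gamma.$$

\begin{proposition}\label{model2}
Every cubic form in seven variables which is close enough to
$$f_2=u_1z_2^2-u_2z_1z_2+u_3z_1^2+z_1w_2^2-z_2w_1w_2$$
is of the form $\cC\circ\iota$.
\end{proposition}

\begin{proof}
Define $\iota$ by $K=[u]$ with $u=(u_1,u_2,u_3)$, by $\gamma=\gamma'=0$, and by
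$$\alpha=(z_1,z_2,0),\quad\alpha'=(0,z_1,z_2),\quad\beta=(w_1,w_2,0),\quad\beta'=(0,w_1,w_2).$$
Then $\alpha\times\alpha'=(z_2^2,-z_1z_2,z_1^2)$ and $\beta\times\beta'=(w_2^2,-w_1w_2,w_1^2)$. Therefore $\cC\circ\iota=f_2$. We show that the ideal $\mathfrak a$ generated by the pull-backs of the partial derivatives of $\cC$ contains all cubics.

The derivatives with respect to $K$ are the entries of $\alpha\alpha'^t-uu^t$. The skew-symmetric part of this matrix gives $\alpha\times\alpha'$, hence all the $z_iz_j$. It follows that the $u_iu_j$ also belong to $\mathfrak a$.

The derivatives with respect to $\gamma'$ and $\gamma$ are, up to sign, the entries of
$$u\times\beta=(-u_3w_2,\ u_3w_1,\ u_1w_2-u_2w_1),\qquad u\times\beta'=(u_2w_2-u_3w_1,\ -u_1w_2,\ u_1w_1).$$
They span all the $u_iw_j$.

The only cubic monomials left are the $z_iw_jw_k$ and the $w_iw_jw_k$. The derivatives with respect to $\alpha$ are the entries of $[u]\alpha'+\beta\times\beta'$. When we multiply them by $z_i$ or $w_i$, the contribution of $[u]\alpha'$ is already in $\mathfrak a$. The contribution of $\beta\times\beta'$ gives the missing monomials.
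\end{proof}

\subsection{Rank nine}
Let $f$ be a smooth cubic form in seven variables. We saw in Section \ref{types} that some plane of $X$ has type 1 or 2. By (\ref{fW}), $f\dg f_W$ for a web $W\subset S^2P^*$ without base points. We claim that $f_W\dg f_2$.

First, $W$ generates all the cubics on $P$. Indeed, three general conics of $W$ have no common zero. They define a Gorenstein algebra with Hilbert function $(1,3,3,1)$, in which the multiples of the fourth conic span the socle. By translating the variables $u_i$, we can thus add to $f_W$ any cubic form on $P$ without changing its orbit.

Next, let $L\subset P$ be a general two-dimensional subspace, with equation $w_2=0$. Every non zero element of $W^\perp$ has rank at least two, so it belongs to $S^2L$ for at most one $L$. Since $W^\perp$ is a pencil and $L$ moves in a plane, we have $W^\perp\cap S^2L=0$. This means that the restriction $W\to S^2L^*$ is surjective. Its kernel is spanned by a conic $q_4$ divisible by $w_2$. For general $L$ this conic is not a multiple of $w_2^2$, because the squares span $S^2P^*$.

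We can therefore choose coordinates $z_1,z_2,w_2$ on $P$ such that $q_4=-z_2w_2$. We complete $q_4$ to a basis of $W$ by conics $q_1,q_2,q_3$ that restrict to $z_2^2,-z_1z_2,z_1^2$ on $L$. The orbit of $f_W$ contains
$$u_1q_1+u_2q_2+u_3q_3-z_2w_1w_2+z_1w_2^2.$$
For the weights $0,1,2$ on $z,w,u$, the part of lowest weight of this form is $f_2$. This proves the claim.

The set of forms $\cC\circ\iota$ is $GL(V)$-invariant. By Proposition \ref{model2} it is a neighborhood of $f_2$, so it contains $f$. We have obtained:

\begin{theorem}\label{nine}
Every smooth cubic fivefold is a linear section of the Cartan cubic. In particular it carries an Ulrich bundle of rank nine.
\end{theorem}

Every multiple of three that is at least six is a sum of sixes and nines. So Theorem \ref{main} follows from Proposition \ref{ranks} and Theorems \ref{six} and \ref{nine}.

\subsection{Consequences}
An Ulrich bundle is Gieseker semistable, and if it is not stable it is an extension of Ulrich bundles of smaller ranks \cite[Theorem 2.9]{CH}. Hence all Ulrich bundles of rank six or nine on a smooth cubic fivefold are stable.

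Now let $g$ be a smooth cubic form in six variables. Then $t^3-g$ defines a smooth fivefold. In a factorization (\ref{MF}) of this form, the coefficient of $t$ in $A$ is invertible, so we may suppose that $A=tI-A_0$, with $A_0$ independent of $t$. Such a matrix divides $(t^3-g)I$ exactly when $A_0^3=g\cdot I$. This is the correspondence between Ulrich bundles and representations of generalized Clifford algebras \cite{VdB}. Theorem \ref{main} thus determines the dimensions of these representations.

\begin{corollary}
Let $g$ be a smooth cubic form in six variables. There exist $m\times m$ matrices $A_1,\ldots,A_6$ such that
$$(x_1A_1+\cdots+x_6A_6)^3=g(x_1,\ldots,x_6)\cdot I$$
if and only if $m$ is a multiple of $9$ and $m\geq 18$.
\end{corollary}

Setting $t=0$, we also get Ulrich bundles of all the ranks $6,9,12,\ldots$ on every smooth cubic fourfold. For rank six, this gives another proof of the existence theorem of \cite{FK}.

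\medskip\noindent {\it Remark}. Our arguments do not decide between $6$ and $9$ for general cubics of dimension six or seven. We also do not know whether every rank six Ulrich bundle on a cubic fivefold comes from a Kronecker sum.

\end{document}
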